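# THE UNITARY GAUGE PUZZLE BEYOND THE LOOP EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract:** The agreement between the unitary gauge and the renormalizable gauges on the critical temperature of the Abelian Higgs model has rested on a formal, order-by-order argument. We prove it without perturbation theory, by determining the weak-coupling limit of the exact lattice free energy with a source for a general function of the Higgs modulus. The limit gives a critical temperature and a static Higgs pole that are independent of gauge and parameterization, and it gives the residue of the pole explicitly. In the continuum, the same formula yields the leading high-temperature term at every loop order. It reproduces the known one- and two-loop results and shows that the unitary gauge series diverges. Once summed, the unitary gauge effective potential does determine the correct critical temperature, although its curvature does not vanish there.

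## 1. INTRODUCTION

Heating usually restores a spontaneously broken symmetry [1–3]. In the Abelian Higgs model, the one-loop effective potential gives one critical temperature $T_c$ in the renormalizable gauges and another in the unitary gauge [2]. Kelly, Kobes and Kunstatter (KKK) [4], building on Ueda [5] and on Arnold, Braaten and Vokos (ABV) [6], argued that the discrepancy disappears at every order if $T_c$ is defined by the pole of the Higgs propagator.

Their argument, which they describe as formal, leaves three matters open. The loop expansion in the unitary gauge proceeds in powers of $T^2/\rho^2$, where $\rho$ is the Higgs modulus, and this ratio is not small near $T_c$. The argument assumes that a certain factor in the gauge dependence identity is regular. Finally, it does not supply the higher-loop terms, so it cannot say what the unitary gauge potential does at the transition. Our purpose is to settle these matters at leading order in the couplings, for all values of $T/\rho$.

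The answer is easily stated. Write the scalar field as $\phi=\phi_1+i\phi_2$, and let $s=F(\phi)$ be the coordinate chosen as the Higgs field. The unitary gauge has $F=\rho=|\phi|$. Define the Gaussian average

$$
\bar F(v)=\int\frac{d^2\xi}{2\pi\sigma^2}\,e^{-|\xi|^2/2\sigma^2}\,F(v+\xi),\tag{1.1}
$$

where $\sigma^2$ is the variance of a free massless field. In dimensional regularization $\sigma^2=T^2/12$. Up to a constant, the leading static effective action is then

$$
\Gamma[s]=\frac1T\int d^3x\Big[\tfrac12(\nabla v)^2+V(v)\Big],\qquad s=\bar F(v),\tag{1.2}
$$

with $V$ the usual thermal potential, given in (2.2). All dependence on the parameterization lies in the temperature dependent change of variable $s=\bar F(v)$.

Section 2 recalls the puzzle and the earlier work. Section 3 contains the main result, a rigorous derivation of the Legendre transform of (1.2) on the lattice. Section 4 derives (1.2) in continuum perturbation theory, compares it with existing calculations, and sums the unitary gauge series. Section 5 gives the conclusions and their limits.

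## 2. THE PUZZLE AND ITS PRESENT STATUS

The Euclidean Lagrangian is

$$
{\cal L}=\tfrac14F_{\mu\nu}^2+\tfrac12|(\partial_\mu+ieA_\mu)\phi|^2+\tfrac12m_0^2\rho^2+\frac{\lambda}{24}\rho^4 ,\tag{2.1}
$$

with $m_0^2=-\mu^2$ in dimensional regularization. The couplings are normalized as in [4]. By weak coupling we mean that $m_0^2$, $\lambda$ and $e^2$ are all multiplied by $g^2$, and that $g\to0$ at fixed $T$ and $\rho$.

### 2.1) The two one-loop answers

In Cartesian variables the leading thermal potential is

$$
V(v)=\tfrac12\,(m_0^2+\kappa\sigma^2)\,v^2+\frac{\lambda}{24}v^4,\qquad \kappa=\tfrac23\lambda+3e^2 .\tag{2.2}
$$

Its curvature at the origin vanishes at

$$
T_c^2=\frac{12\mu^2}{\kappa}=\frac{2\mu^2}{\lambda/9+e^2/2}.\tag{2.3}
$$

The one-loop potential in the unitary gauge gives $\lambda/12$ in place of $\lambda/9$. Neither answer depends on $g$, so the discrepancy survives at arbitrarily weak coupling.

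### 2.2) Previous analyses

Ueda [5] recovered (2.3) by putting the one-loop self-energy on shell. ABV [6] showed that the $T^4$ correction to the pole cancels at two loops. KKK [4] extended this formally to all orders by means of the identities of [7], and checked a two-parameter family of parameterizations at one loop. We know of no calculation of the leading unitary gauge terms beyond two loops.

Gauge independent expansions have since been carried to higher order in the couplings in renormalizable gauges [8]. The ungauged model has been studied in polar variables with truncated self-consistent equations [9]. The closest precedent for our approach is the work of Buchmüller, Fodor and Hebecker [10], who coupled a source to $\rho^2$ in the $SU(2)$ model. They found in perturbation theory that this field is shifted by a multiple of $T^2$. That shift is the analogue of the simplest case of (1.1), $\overline{\rho^2}=v^2+2\sigma^2$.

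Rigorous lattice results include diamagnetic and infrared bounds [11], the existence of a Higgs phase and of its mass gap [12], Gaussian limits deep in the broken phase [13], and symmetry restoration in scalar models at sufficiently high temperature [14]. To our knowledge, none of these determines the coefficient in (2.3). The nearest analogue of Section 3 is the derivation of Ginzburg–Landau theory from the BCS functional [15], where the gauge field is external and does not fluctuate.

## 3. THE WEAK-COUPLING LIMIT OF THE EXACT FREE ENERGY

Let $\Lambda$ be a periodic lattice of unit spacing, with $N\ge2$ sites in time and $L$ sites in each space direction. Bonds are written $b=(x,\mu)$, and $\Delta$ is the lattice Laplacian. Put

$$
d_\mu=e^{ik_\mu}-1,\qquad P_{\mu\nu}=\delta_{\mu\nu}-\frac{d_\mu d_\nu^{*}}{|d|^2},\qquad \int_k=\frac1N\sum_{k_0}\int\frac{d^3k}{(2\pi)^3}.
$$

The non-compact Maxwell action in Landau gauge defines a normalized Gaussian measure $d\gamma(A)$ with covariance $C(k)=P/|d|^2$ and $C(0)=0$. Other gauges and the constant modes are treated in Section 3.1. For a radial potential $U$, the free energy per site is

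$$
f(e,U)=-\frac1{|\Lambda|}\ln\int d\gamma(A)\prod_xd^2\phi_x\,
\exp\Big[-\tfrac12\sum_b|e^{igeA_b}\phi_{x+\mu}-\phi_x|^2-g^2\sum_xU(\rho_x,g\vec x)\Big].\tag{3.1}
$$

The potential of interest is

$$
U(\rho,y)=\tfrac12m_0^2\rho^2+\frac{\lambda}{24}\rho^4-J(y)F(\rho),\qquad\lambda>0 .\tag{3.2}
$$

Here $F$ is any $C^1$ function on $[0,\infty)$ with $|F'|\le K(1+\rho^2)$. The letter $K$ denotes constants independent of $g$ and $L$. The source $J$ is continuous, with period $\ell$ in each direction. We take $\ell/g$ to be an integer dividing $L$; for constant $J$ this restriction is unnecessary.

Throughout this section, (1.1) and (2.2) are understood with $\sigma^2=G$, where

$$
G=\int_k\frac1{|d|^2},\qquad f_0=\int_k\ln\frac{|d|^2}{2\pi}.\tag{3.3}
$$

For real periodic $v$, define

$$
{\cal E}[v]=\ell^{-3}\int d^3y\Big[\tfrac12(\nabla v)^2+V(v)-J(y)\bar F(v)\Big].\tag{3.4}
$$

Our main result is the following.

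*Suppose either that $J$ is constant, or that $V(v)-J(y)\bar F(v)$ is a convex function of $v^2$ for each $y$. Then*

$$
\lim_{g\to0}\ \limsup_{L\to\infty}\ \Big|\frac{f(e,U)-f_0}{g^2}-c-\min_v{\cal E}[v]\Big|=0,\tag{3.5}
$$

*where $c=m_0^2G+\lambda G^2/3+e^2c_N$, and $c_N$ depends only on $N$.*

The convexity condition holds for every sufficiently small source. Indeed, $\bar F$ is smooth and even, and $\bar F'$ and $\bar F''$ are $O(1+v^2)$. Its second derivative with respect to $v^2$ is therefore bounded, while that of $V$ equals $\lambda/12$.

If (3.5) were false, it would fail along a sequence $g\to0$ in which $L$ grows as fast as we please. It is therefore enough to prove convergence along a subsequence of any such sequence, and all limits below are meant in this sense. We shall show first that the gauge field can be replaced by a mass shift, and then solve the resulting scalar problem.

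### 3.1) The current representation

On each bond, insert the standard expansion $e^{\rho\rho'\cos\theta}=\sum_nI_n(\rho\rho')e^{in\theta}$. Integration over the phases of $\phi$ forces the integers $n_b$ to form a conserved current. Integration over $A$ then gives

$$
e^{-|\Lambda|f}=\int d\nu(\rho,n)\,\exp\Big[-g^2\sum_xU-g^2e^2|\Lambda|Q\Big],\qquad Q=\frac{(n,Cn)}{2|\Lambda|}\ge0 .\tag{3.6}
$$

The measure $\nu$ is positive, because the Bessel functions $I_n$ are positive, and it does not depend on $e$ or $U$.

Let $\langle\cdot\rangle$ denote the thermal average combined with an average over the position of the observable. In other words, we choose a site $X$ uniformly at random, take it as the origin, and record its position $Y=g\vec X$ modulo $\ell$. Jensen's inequality applied to (3.6) compares any two theories:

$$
f(e_1,U_1)\le f(e_2,U_2)+g^2\big\langle U_1-U_2+(e_1^2-e_2^2)\,Q\big\rangle_{e_2,U_2}.\tag{3.7}
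$$

We need two further bounds. Write $\phi_x^*e^{igeA_b}\phi_{x+\mu}=t_b+ij_b$. Adding an external phase to each bond and differentiating twice gives

$$
\langle n_bn_{b'}\rangle=\delta_{bb'}\langle t_b\rangle-\langle j_bj_{b'}\rangle .\tag{3.8}
$$

The matrices $\langle n_bn_{b'}\rangle$ and $\langle j_bj_{b'}\rangle$ are both positive semidefinite, and $\langle t_b\rangle\le\langle\rho^2\rangle$. The Fourier transform $M_{\mu\nu}(k)$ of (3.8) therefore satisfies

$$
0\le M(k)\le\langle\rho^2\rangle,\qquad \langle Q\rangle=\frac1{2|\Lambda|}\sum_{k\ne0}{\rm tr}\,C(k)M(k).\tag{3.9}
$$

Inserting $A_b^2$ into the Gaussian integral that led to (3.6) gives the infrared bound (cf. [11])

$$
\langle A_b^2\rangle=C_{bb}-g^2e^2\langle(Cn)_b^2\rangle\le C_{bb}\le K .\tag{3.10}
$$

The choice of gauge can now be disposed of. Since $n$ is conserved, longitudinal terms in $C$ drop out of (3.6). In the unitary gauge the phase of $\phi$ is absorbed into the vector field, and all modes of that field are integrated over, modulo the periods of the action. Apart from the free photon normalization, this gives the integral $Z$ in (3.1) averaged over constant shifts $geA_\mu\to geA_\mu+\alpha_\mu$, with $|\alpha_\mu|\le\pi$.

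The shifted integral $Z_\alpha$ is positive, and

$$
1\ \ge\ \frac{Z_\alpha}{Z}=\Big\langle\cos\sum_{x,\mu}\alpha_\mu n_{(x,\mu)}\Big\rangle\ \ge\ 1-\tfrac12|\alpha|^2|\Lambda|\langle\rho^2\rangle ,
$$

by (3.9) at $k=0$. We shall see in Section 3.3 that $\langle\rho^2\rangle$ is bounded. The average of $Z_\alpha/Z$ then lies between $1/(K|\Lambda|^2)$ and $1$, so $f$ changes by only $O(\ln|\Lambda|/|\Lambda|)$. Thus (3.5) applies equally to the unitary gauge.

### 3.2) The local form of a weakly coupled state

Consider any fixed charge, and the potential (3.2) with any fixed mass term and additive constant. Assume that $\langle\rho^4\rangle\le K$. We shall prove that, along a subsequence,

$$
(Y,\phi_x)\ \longrightarrow\ (Y,\,w+\xi_x)\tag{3.11}
$$

in distribution, jointly for any finite set of sites. Here $w$ is a random constant, and $\xi$ is a two-component free massless field independent of $(Y,w)$. We shall also prove that

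$$
\big\langle Q-\tfrac32G(\rho^2-2G)-c_N\big\rangle\longrightarrow0 .\tag{3.12}
$$

The first statement is a form of the classification of Gaussian Gibbs states [16], and we include a short proof.

The moment bound ensures that a limiting distribution exists along a subsequence. Denote its expectation by $E$. It is invariant under translations of $\phi$ at fixed $Y$, because one lattice step moves $Y$ by at most $g$.

Let $\zeta$ be continuous, and let $O$ be a smooth, compactly supported function of finitely many fields, including $\phi_x$. Integrate by parts in $\phi_x$. The potential contributes $O(g^2)$, and by (3.10) the link factors tend to 1 in mean square. Hence

$$
E\big[\zeta(Y)\,\partial O/\partial\phi_x\big]=E\big[\zeta(Y)\,O\,(-\Delta\phi)_x\big].
$$

By dominated convergence this extends to $O=e^{i(h,\phi)}$ with $h$ finitely supported. It then states that

$$
\chi(h)=e^{\frac12(h,(-\Delta)^{-1}h)}\,E\big[\zeta(Y)e^{i(h,\phi)}\big]
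$$

has zero derivative in every direction $\Delta h'$ with $h'$ finitely supported. Consequently $\chi(h)=\chi(h_r)$, where $h_r=(1+\Delta/16)^rh$.

The multiplier $1-|d|^2/16$ lies in $[0,1]$ and equals 1 only at $k=0$. Since $G$ is finite, $(h_r,(-\Delta)^{-1}h_r)\to0$ as $r\to\infty$. By the spectral representation of a stationary field, $(h_r,\phi)\to w\cdot\sum_xh_x$ in mean square, where $w$ is the spatial mean of $\phi$. Therefore

$$
\chi(h)=E\big[\zeta(Y)\,e^{iw\cdot\sum_xh_x}\big],
$$

which is (3.11).

To pass to the limit in (3.8) we need a higher moment of $j_b$. Return to the finite lattice and integrate by parts against the vector field $\rho_x^4\phi_x$, whose divergence is $6\rho_x^4$. Sum over $x$, and write $\phi=\phi_x$, $\phi'=e^{igeA_b}\phi_{x+\mu}$. This gives

$$
\sum_\mu\big\langle(|\phi|^4\phi-|\phi'|^4\phi')\cdot(\phi-\phi')\big\rangle=6\langle\rho^4\rangle-g^2\langle\rho^5\partial_\rho U\rangle\le K,
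$$

because $\rho^5\partial_\rho U$ is bounded below. The quantity averaged on the left equals

$$
\tfrac12(|\phi|^4+|\phi'|^4)|\phi-\phi'|^2+\tfrac12(|\phi|^4-|\phi'|^4)(|\phi|^2-|\phi'|^2),
$$

which is at least $|\phi|^2|\phi'|^2|\phi-\phi'|^2$. Now $j_b=\phi\times\phi'$ is bounded in magnitude by each of $|\phi||\phi'|$, $|\phi||\phi-\phi'|$ and $|\phi'||\phi-\phi'|$. Multiplying these three bounds gives $\langle|j_b|^3\rangle\le K$.

Both $t_b$ and $j_bj_{b'}$ are thus uniformly integrable, and (3.8) converges to its value in the state (3.11). In that state

$$
Et_b=E|w|^2+E\,\xi_x\!\cdot\xi_{x+\mu},\qquad j_b=w\times(\xi_{x+\mu}-\xi_x)+\xi_x\times\xi_{x+\mu}.
$$

The cross terms in $Ej_bj_{b'}$ are odd in $\xi$ and vanish. Each Fourier coefficient of $M$ therefore converges to that of

$$
M_\infty(k)=E|w|^2\,P(k)+M_0(k),\tag{3.13}
$$

where $M_0$ is the value at $w=0$ and depends only on $N$.

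By (3.9), $M$ is uniformly bounded. Its normalized sum against any continuous function of $k$ thus converges to the corresponding integral of $M_\infty$, which is also bounded. The function $C$ is continuous except at $k=0$. The momenta $0<|k|<\delta$ contribute at most $K\delta$ to $\langle Q\rangle$, because there are three space dimensions. Since ${\rm tr}\,P=3$,

$$
\langle Q\rangle\to\tfrac32G\,E|w|^2+c_N,\qquad c_N=\tfrac12\int_k{\rm tr}\,CM_0 .
$$

Finally $\langle\rho^2\rangle\to E|w|^2+2G$, which proves (3.12).

### 3.3) Removal of the gauge field

Equation (3.12) suggests the scalar potential

$$
\tilde U=U+e^2\big[\tfrac32G(\rho^2-2G)+c_N\big].\tag{3.14}
$$

Since $\overline{\rho^2}=v^2+2G$ and $\overline{\rho^4}=v^4+8Gv^2+8G^2$, its Gaussian average is $V(v)-J\bar F(v)+c$.

Let $H_0=-\Delta+g^2$. When $L$ grows fast enough, momentum sums may be replaced by integrals, and dominated convergence gives

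$$
f(0,\tfrac12\rho^2)=f_0+g^2G+o(g^2),\qquad H_0^{-1}(x,x)\to G,\qquad \frac{g^2}{|\Lambda|}{\rm tr}\,H_0^{-2}\to0 .\tag{3.15}
$$

Apply the Gibbs variational principle to the Gaussian trial state with covariance $H_0^{-1}$ and mean $v(g\vec x)$, for smooth $v$. This gives

$$
f(0,\tilde U)\le f(0,\tfrac12\rho^2)-g^2H_0^{-1}(x,x)+g^2\big(c+{\cal E}[v]\big)+o(g^2).
$$

Smooth functions are dense in the Sobolev space $H^1$, on which ${\cal E}$ is continuous. Hence

$$
f(0,\tilde U)\le f_0+g^2\big(c+\min{\cal E}\big)+o(g^2).\tag{3.16}
$$

The moment bound assumed in Section 3.2 follows from a bound of this kind. Taking $(e_1,U_1)=(0,\frac12\rho^2)$ in (3.7), and using $Q\ge0$, gives

$$
\big\langle U_2-\tfrac12\rho^2\big\rangle_{e_2,U_2}\le g^{-2}\big[f(e_2,U_2)-f(0,\tfrac12\rho^2)\big].\tag{3.17}
$$

Our potentials grow like $\rho^4$, so $f\le f_0+Kg^2$ implies that $\langle\rho^4\rangle$ is bounded.

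By (3.16), then, Section 3.2 applies to the theory $(0,\tilde U)$. Equations (3.7) and (3.12) give

$$
f(e,U)\le f(0,\tilde U)+g^2\langle U-\tilde U+e^2Q\rangle_{0,\tilde U}=f(0,\tilde U)+o(g^2).
$$

It follows from (3.17) that Section 3.2 also applies to the gauge theory $(e,U)$. Using (3.7) and (3.12) with the two theories exchanged, we conclude that

$$
f(e,U)=f(0,\tilde U)+o(g^2).\tag{3.18}
$$

### 3.4) The lower bound

It remains to show that (3.16) is sharp. Fix a subsequence along which (3.11) holds for the theory $(0,\tilde U)$. Take $\delta>0$ and a smooth periodic function $\psi>0$. Put $\psi_g(x)=\psi(g\vec x)$ and

$$
H=-\Delta+g^2q_g,\qquad q_g=\delta+\frac{\Delta\psi_g}{g^2\psi_g}.
$$

Then $q_g$ converges uniformly to $q=\delta+\nabla^2\psi/\psi$.

The positive vector $\psi_g$ is an eigenvector of $H$, and hence its ground state, so $H\ge g^2\delta$. Also $\|H-H_0\|\le Kg^2$. Together these give $H_0\le(1+K/\delta)H$.

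Define $B=H_0^{-1/2}(H-H_0)H_0^{-1/2}$. The spectrum of $1+B$ stays away from zero, so $\ln(1+B)\ge B-K'B^2$ with $K'$ independent of $g$ and $L$. By (3.15),

$$
{\rm tr}\,B^2\le K^2g^4\,{\rm tr}\,H_0^{-2}=o(g^2)|\Lambda|,\qquad {\rm tr}\,B=g^2|\Lambda|\big[G\,(Eq(Y)-1)+o(1)\big].
$$

Therefore

$$
f(0,\tfrac12q_g\rho^2)=f(0,\tfrac12\rho^2)+\frac{{\rm tr}\ln(1+B)}{|\Lambda|}\ \ge\ f_0+g^2G\,Eq(Y)+o(g^2).\tag{3.19}
$$

Now use (3.7) with $e_1=e_2=0$, $U_1=\frac12q_g\rho^2$ and $U_2=\tilde U$. The average of $q_g\rho^2$ converges to $E[q(Y)(|w|^2+2G)]$. Fatou's lemma applies to $\tilde U$, which is bounded below. The terms $G\,Eq$ cancel, leaving

$$
\liminf\frac{f(0,\tilde U)-f_0}{g^2}\ \ge\ c+E\Big[V(|w|)-J(Y)\bar F(|w|)-\tfrac12q(Y)|w|^2\Big].\tag{3.20}
$$

We may now let $\delta\to0$. For constant $J$, choose $\psi=1$. The right side is then at least $c+\min_v(V-J\bar F)=c+\min{\cal E}$.

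In the convex case, define $u\ge0$ by $u(y)^2=E[\,|w|^2\mid Y=y]$. By Jensen's inequality, replacing $|w|$ by $u(Y)$ does not increase the right side of (3.20). We then optimize over $\psi$ with the Donsker–Varadhan formula [17]. It states that, for non-negative $u\in L^2$ on a torus,

$$
\sup_{\psi>0}\int d^3y\;u^2\,\frac{-\nabla^2\psi}{\psi}=\int d^3y\,(\nabla u)^2 ,
$$

both sides being infinite unless $u\in H^1$. Since $Y$ is uniformly distributed, the lower bound becomes $c+{\cal E}[u]\ge c+\min{\cal E}$. With (3.16) and (3.18), this proves (3.5).

### 3.5) The critical temperature and the pole

At $J=0$ the minimum of ${\cal E}$ is $-\lambda v_T^4/24$, where

$$
v_T^2=\frac6\lambda\max\{0,\,-m_0^2-\kappa G\}.\tag{3.21}
$$

The limiting free energy is therefore singular exactly where $m_0^2+\kappa G=0$.

Restore the lattice spacing $a$, so that $T=1/Na$; as usual, $T$ is varied through $a$ at fixed $N$. Renormalize the mass at zero temperature by writing $m_0^2=-a^2\mu^2-\kappa G_\infty$, where $G_\infty$ is the value of $G$ at $N=\infty$. The frequency sum gives

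$$
z_N\equiv N^2(G-G_\infty)=\int\frac{d^3k}{(2\pi)^3}\frac{N^2}{\sinh\omega\,(e^{N\omega}-1)},\qquad\cosh\omega=1+\sum_{i=1}^3(1-\cos k_i).
$$

Rescaling $k$ by $N$ and using dominated convergence shows that $z_N\to1/12$. The singularity therefore lies at

$$
T_c^2=\frac{\mu^2}{\kappa z_N}\ \longrightarrow\ \frac{2\mu^2}{\lambda/9+e^2/2}\qquad(N\to\infty).\tag{3.22}
$$

This is (2.3), obtained in the unitary gauge as well as in covariant gauges, and without a loop expansion.

The free energy is concave in a constant source, and its limit is differentiable at $J=0$. The derivatives therefore converge too:

$$
\langle F(\rho)\rangle\to\bar F(v_T).\tag{3.23}
$$

Below $T_c$ the minima $\pm v_T$ of ${\cal E}$ are non-degenerate. Linearizing the Euler–Lagrange equation in $J$ gives $(-\nabla^2+V''(v_T))\,\delta v=\bar F'(v_T)J$. The static propagator of $F$, defined as the linear response of the limiting theory, is thus

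$$
D_F(\vec p)=\frac{\bar F'(v_T)^2}{\vec p^{\,2}+m_H^2},\qquad m_H^2=\frac\lambda3v_T^2 .\tag{3.24}
$$

In physical units $m_H^2=2\mu^2(1-T^2/T_c^2)$. The choice of $F$ affects only the residue.

## 4. THE LEADING TERMS AT ALL LOOP ORDERS

We now return to the dimensionally regularized perturbation theory in which the puzzle was posed. Let $(s,\theta)$ be any smooth coordinates near the positive $\phi_1$ axis, with $s=F(\phi)$ even in $\phi_2$ and $\theta$ odd. If $e\ne0$ and $F$ is not gauge invariant, Landau gauge is understood.

Add a static source term $-JF(\phi)$ to (2.1). Charge conjugation keeps the expectation values of $\theta$ and of the vector field at zero, so $\Gamma[s]$ is the Legendre transform with respect to $J$ alone. The generating functional is unchanged by a change of integration variables and, for invariant $F$, by a change of gauge [18]. We may therefore evaluate it with the Cartesian Landau gauge rules, treating $JF$ as one more vertex.

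Count $J$ as $O(g^2)$ and external momenta as $O(g)$. Rescaling $x\to x/g$ shows that the $n$-loop effective Lagrangian is $g^{2n+2}$ times a function of $T/g$, apart from logarithms. Its $T^{2n}$ terms, which are the ones studied by ABV, are thus exactly the terms of order $g^2$.

We extract them by dimensional reduction [19]. The graphs of the non-static modes are expanded in masses, sources and external momenta, so their propagators are massless and diagonal in $\phi_1,\phi_2$. The cubic gauge vertex carries one power of $g$, and every other vertex carries two. A lone cubic vertex cannot close a loop, since its legs are $A$, $\phi_1$ and $\phi_2$. Only three kinds of loop graph therefore contribute through order $g^2$.

1. *One vertex from the potential or from $JF$, with any number of loops attached.* Each loop is the sum-integral of a massless propagator, which equals $\sigma^2=T^2/12$. With their symmetry factors, $n$ loops act on the vertex as $(\sigma^2\partial_\phi^2/2)^n/n!$, where $\partial_\phi^2$ is the Laplacian in the $\phi$ plane.

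2. *One seagull vertex.* Closing the photon line gives $\frac32e^2\sigma^2\rho^2$. Closing the scalar line contributes to the Debye mass.

3. *Two cubic gauge vertices.* With two external photons, these complete the Debye mass. With two external scalars they vanish at this order, because the photon propagator is transverse.

The remaining graphs of this order are constants. All these terms are finite, so no counterterm is needed at order $g^2$.

The static modes thus have their classical kinetic terms, a Debye mass for $A_0$, and the potential $V(\rho)-J\,e^{\sigma^2\partial_\phi^2/2}F$. After the rescaling their action has the overall factor $1/gT$, so each static loop costs a further power of $g$. The leading generating functional is therefore the stationary value of this action, at $A=\phi_2=0$ and $\phi_1=v$. Its Legendre transform is (1.2), with

$$
\bar F(v)=\sum_{n\ge0}\frac1{n!}\Big(\frac{\sigma^2}{2}\partial_\phi^2\Big)^nF\,\Big|_{\phi=(v,0)} .\tag{4.1}
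$$

This is the expansion of (1.1) in powers of $\sigma^2$. The propagator is again (3.24). Since $m_H^2$ is linear in $T^2$, the cancellation found by ABV is manifest at every order.

### 4.1) Comparison with explicit calculations

In the unitary gauge, write $R$ for $\bar F$. Since $\partial_\phi^2\rho^\alpha=\alpha^2\rho^{\alpha-2}$,

$$
R(v)=v\sum_{n\ge0}a_n\Big(\frac{\sigma^2}{v^2}\Big)^n,\qquad a_0=1,\quad \frac{a_{n+1}}{a_n}=\frac{(2n-1)^2}{2n+2}.\tag{4.2}
$$

Let $\rho=R(v)$ now denote the argument of the effective action, and put $\tau=\sigma^2/\rho^2$. Inverting the series gives

$$
v^2=\rho^2\big(1-\tau-\tfrac12\tau^2-\tau^3-\dots\big),\qquad
\Big(\frac{dv}{d\rho}\Big)^2=1+\tau+\tfrac52\tau^2+8\tau^3+\dots\tag{4.3}
$$

Up to constants, the unitary gauge potential $V_u(\rho)=V(v(\rho))$ is

$$
V_u=-\frac{\mu^2}2\rho^2+\frac\lambda{24}\rho^4+\Big(\frac\lambda4+\frac{3e^2}2\Big)\sigma^2\rho^2+\frac{\mu^2\sigma^4}{4\rho^2}
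+\Big[\frac{\mu^2}{2\rho^4}-\frac{5\lambda+18e^2}{24\rho^2}\Big]\sigma^6+\dots\tag{4.4}
$$

The $\sigma^2$ term contains the coefficient responsible for the puzzle.

The inverse propagator is $V_u''-p^2(dv/d\rho)^2$, with $p^2=-\vec p^{\,2}$. At the minimum we may subtract $3V_u'/\rho=0$, which brings it to the form $2\mu^2+\Pi-p^2$ used in [4]. The first three loop orders are

$$
\begin{aligned}
\Pi_{(1)}&=-(\lambda+6e^2)\,\sigma^2-p^2\tau,\\
\Pi_{(2)}&=\big(3\mu^2-\tfrac52p^2\big)\tau^2,\\
\Pi_{(3)}&=\big(16\mu^2-8p^2\big)\tau^3-\big(\tfrac52\lambda+9e^2\big)\sigma^2\tau^2 .
\end{aligned}\tag{4.5}
$$

At $\rho^2=\rho_0^2=6\mu^2/\lambda$, the first line is Ueda's result and the second is the two-loop result of ABV, as given in Eqs. (3.10a) and (3.11a) of [4]. The third line is the first new term.

For a separate check, take $e=0$ and the two-parameter family of KKK,

$$
\phi_1=(1-\epsilon)s+\epsilon s\cos\frac{\theta}{b\rho_0},\qquad
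\phi_2=\frac{(1-\epsilon)\eta}{b}\,\theta+\epsilon s\sin\frac{\theta}{b\rho_0},
$$

where $b=\epsilon+(1-\epsilon)\eta$. Solving for $s$ gives

$$
F=\phi_1+\frac{\epsilon\,\phi_1\phi_2^2}{2[(1-\epsilon)\eta\rho_0+\epsilon\phi_1]^2}+O(\phi_2^4).
$$

By (4.1), the inverse residue is

$$
\bar F'(v_T)^{-2}=1+\frac{\sigma^2}{\rho_0^2}\,\frac{\epsilon}{b^2}\Big(\frac{2\epsilon}b-1\Big)+O(\sigma^4).\tag{4.6}
$$

Inserted in (3.24), this reproduces the whole off-shell dependence of their one-loop result, Eq. (4.28) of [4].

### 4.2) Divergence and summation of the series

The ratio in (4.2) grows without bound, so the series for $R$ has zero radius of convergence. The same is true of (4.4), as a series in $\sigma^2$ at any fixed $\rho>0$.

To see this, suppose that (4.4) converged. By (2.2), the square of the formal series $v^2+6(m_0^2+\kappa\sigma^2)/\lambda$ would converge, and hence so would that series itself. The inverse function theorem would then make (4.2) converge, which is a contradiction.

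Section 3 identifies the function that the series represents: it is the integral (1.1). For $F=\rho$ this is the mean of a Rice distribution [20], and $R(0)=\sigma\sqrt{\pi/2}$. To evaluate it, use

$$
\rho=\frac1{2\sqrt\pi}\int_0^\infty\frac{d\alpha}{\alpha^{3/2}}\big(1-e^{-\alpha\rho^2}\big),\qquad
\overline{e^{-\alpha\rho^2}}=\frac{e^{-\alpha v^2/(1+2\alpha\sigma^2)}}{1+2\alpha\sigma^2}.
$$

Differentiating in $v$ and substituting $t=2\alpha\sigma^2/(1+2\alpha\sigma^2)$ gives

$$
R'(v)=\frac{v}{\sigma\sqrt{2\pi}}\int_0^1dt\,\sqrt{\frac{1-t}{t}}\;e^{-tv^2/2\sigma^2}.\tag{4.7}
$$

Expanding $\sqrt{1-t}$ and integrating each term to infinity returns the derivative of (4.2). The two Borel sums of that series pass above and below the branch point at $t=1$, and their contributions from $t>1$ are imaginary and opposite. Thus (4.7) is their mean.

The statements that follow are exact in the limit (3.5) when $\sigma^2=G$. When $\sigma^2=T^2/12$ they refer to this summation of the continuum series. For $v>0$, (4.7) gives

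$$
0<R'(v)\le\sqrt{\frac\pi8}\,\frac v\sigma ,\tag{4.8}
$$

and the upper bound is asymptotically exact as $v\to0$. Hence $R$ is invertible, and the summed potential is

$$
V_u(\rho)=V\big(R^{-1}(\rho)\big),\qquad \rho\ge\rho_*=\sigma\sqrt{\pi/2}.\tag{4.9}
$$

The Legendre transform of the limit in (3.5), for constant sources, is its convex hull. Three conclusions follow.

First, the unitary gauge potential determines the correct critical temperature. Its minimum lies at $R(v_T)$, and reaches the endpoint $\rho_*$ exactly at $T_c$. Equivalently, $T_c$ is the temperature at which the slope

$$
V_u'(\rho_*)=\sqrt{8/\pi}\;\sigma\,(m_0^2+\kappa\sigma^2)\tag{4.10}
$$

changes sign.

Second, the traditional criterion fails even after summation. The expectation value of $\rho$ tends to $\rho_*$ and not to zero. For every $T<T_c$, the curvature at the minimum obeys

$$
V_u''=\frac{m_H^2}{R'(v_T)^2}\ \ge\ \frac{8\lambda\sigma^2}{3\pi},\tag{4.11}
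$$

with equality in the limit $T\to T_c$. In dimensional regularization the limiting values are $\rho_*=\sqrt{\pi/24}\,T_c$ and $V_u''=2\lambda T_c^2/9\pi$. These values depend on the regularization through $\sigma^2$, but they are nonzero on the lattice as well.

Third, the curvature can stay finite while the pole mass vanishes because the residue $R'(v_T)^2$ vanishes linearly in $T_c-T$. The factor relating the unitary gauge and Cartesian inverse propagators is $R'(v_T)^{-2}$. The regularity assumed in [4] therefore holds at this order below $T_c$, and fails at $T_c$ itself.

## 5. CONCLUSIONS

We have found the weak-coupling limit of the exact free energy of the lattice Abelian Higgs model at finite temperature, with a slowly varying source for a general function of the modulus. This turns the formal resolution of the unitary gauge puzzle into a non-perturbative one, and proves the value (2.3), including its gauge field contribution.

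In perturbation theory, the same Gaussian average gives the leading thermal term at every loop order, where only two orders were known. The unitary gauge series diverges. Its sum locates the transition correctly, as the temperature at which the minimum of the potential reaches the edge of its domain.

These results concern the leading order in $g$, which is the order at which the puzzle arises. In Section 3 the limits are taken in the order $L\to\infty$, $g\to0$, and then, in (3.22), $N\to\infty$. The pole (3.24) is that of the static response of the limiting theory. We have not bounded the rate of convergence or determined the order of the transition at nonzero $g$, and the higher-order corrections of [8] are not affected. Parameterizations that are not functions of the modulus have been treated only in perturbation theory. The proof relies on the positivity of the current representation, so a non-Abelian version would need a different argument.
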